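\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}
\def\R{{\mathbb R}}

\begin{document}

\title{Estimating the reverse Loomis-Whitney constant via an ellipsoid and a parallelotope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Koldobsky, Saroglou and Zvavitch that the best constant $\Lambda_n$ in the reverse Loomis-Whitney inequality satisfies $c'\sqrt n\le\Lambda_n^{1/n}\le c\sqrt n$. The upper bound follows from the Cauchy-Schwarz inequality and a comparison of volumes. The lower bound is given by an explicit parallelotope. Neither the reverse isoperimetric inequality nor a random construction is used. Finally, combining the same example with known sharp inequalities, we show that $\Lambda_n=n^{n/2}$ whenever there is a Hadamard matrix of order $n$, and that $\Lambda_n^{1/n}/\sqrt n\to1$.
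\end{abstract}

\maketitle

\section{Introduction}

A classical way to estimate the volume of a convex body $K\subset\R^n$ is through its hyperplane projections. The Loomis-Whitney inequality \cite{LW} says that $|K|^{n-1}\le\prod_{i=1}^n\big|K|e_i^\perp\big|$ for every orthonormal basis $\{e_1,\dots,e_n\}$. Campi, Gritzmann and Gronchi \cite{CGG} showed that it can be reversed if the basis is allowed to depend on $K$, and raised the following problem.

\begin{question}\label{qu}
Let $\mathcal F_n$ be the family of orthonormal bases of $\R^n$, and let $\Lambda_n$ be the least number such that every convex body $K\subset\R^n$ satisfies
$$
\min_{\{e_1,\dots,e_n\}\in\mathcal F_n}\prod_{i=1}^n\big|K|e_i^\perp\big|\le\Lambda_n|K|^{n-1}.
$$
How fast does $\Lambda_n^{1/n}$ grow?
\end{question}

Koldobsky, Saroglou and Zvavitch \cite[Theorem 3.1]{KSZ} proved that the order is $\sqrt n$, and that symmetric bodies attain it. Their proof, the only one we know of, rests on two theorems of K.~Ball. The upper bound combines Petty's description of the minimal surface area position \cite{Pe} with the reverse isoperimetric inequality \cite{Ba2}, which in turn depends on John's theorem and the Brascamp-Lieb inequality. The lower bound uses Ball's random body with all projections large \cite{Ba1}. Its construction requires almost Euclidean subspaces of $\ell_1^{2n}$ of dimension $n$, Minkowski's existence theorem and Vaaler's theorem on sections of the cube.

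In Section 3 we prove the full theorem (Theorem \ref{thm-main}) without any of these results. The only facts we take from convex geometry are the two formulas in (\ref{eq-basic}) below. The main point is that Question \ref{qu} concerns a product of $n$ projections, so an example need not have all its projections large. We stretch a tilted cube by factors in geometric progression, and a one-line estimate shows that no orthonormal basis gives a small product. A planar precedent is the family of thin rhombi used in \cite{CGG} to show that symmetric bodies approach $\Lambda_2=2$.

For the upper bound we take the axes of the ellipsoid introduced by Lutwak, Yang and Zhang \cite{LYZ1}. Its use for bounding projections, and the inclusion in Lemma \ref{lem-ellipsoid} for symmetric bodies, are due to them \cite{LYZ1,LYZ2}. We observe that this trivial inclusion, together with a classical averaging argument (see Stein \cite{St}), can replace the reverse isoperimetric inequality. The axes of a different ellipsoid were used for the dual problem on sections by Alonso-Guti\'errez and Brazitikos \cite{AB}.

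In Section 4, which is not needed for Theorem \ref{thm-main}, we show that our parallelotopes also determine $\Lambda_n$ exactly in infinitely many dimensions (Theorem \ref{thm-sharp}).

\section{Background and notation}

Throughout, $n\ge2$. We write $|A|$ for the volume of $A$ in the appropriate dimension, and $K|u^\perp$ for the orthogonal projection of $K$ onto the hyperplane $u^\perp$. The Euclidean, $\ell_1$ and $\ell_\infty$ norms of $x\in\R^n$ are $|x|$, $\|x\|_1$ and $\|x\|_\infty$.

Let $K$ be a convex body with support function $h_K(v)=\max_{x\in K}\langle x,v\rangle$ and surface area measure $S_K$. If $K$ is a polytope, $S_K$ assigns to each outer unit normal the area of the corresponding facet. We use the volume formula and Cauchy's projection formula (see \cite[Chapter 5]{S}):
\begin{equation}\label{eq-basic}
n|K|=\int_{S^{n-1}}h_K\,dS_K,\qquad
\big|K|u^\perp\big|=\frac12\int_{S^{n-1}}|\langle u,v\rangle|\,dS_K(v),\quad u\in S^{n-1}.
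\end{equation}
The volume $\omega_n$ of the Euclidean unit ball satisfies $\omega_n\le(2\pi e/n)^{n/2}$, because $e^{-n/2}\omega_n\le\int_{\R^n}e^{-n|x|^2/2}dx=(2\pi/n)^{n/2}$.

We also need a matrix with entries in $[-1,1]$ and a large determinant. The matrix of the discrete sine transform will do:
\begin{equation}\label{eq-sine}
H=\Big(\sin\frac{\pi jk}{n+1}\Big)_{j,k=1}^n,\qquad HH^{T}=\frac{n+1}2\,I,\qquad |\det H|=\Big(\frac{n+1}2\Big)^{n/2}.
\end{equation}

\section{An elementary proof of the reverse Loomis-Whitney inequality}

This section is devoted to the theorem of \cite{KSZ}, which we prove with explicit constants.

\begin{theorem}\label{thm-main}
We have
\begin{equation}\label{eq-upper}
\Lambda_n\le\big(\sqrt{2\pi e}\,\sqrt n\big)^n.
\end{equation}
Furthermore, there is an origin-symmetric parallelotope $L\subset\R^n$ such that
\begin{equation}\label{eq-lower}
\min_{\{e_1,\dots,e_n\}\in\mathcal F_n}\prod_{i=1}^n\big|L|e_i^\perp\big|\ge\Big(\frac{\sqrt n}4\Big)^n|L|^{n-1}.
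\end{equation}
\end{theorem}

Each half uses one lemma. For a convex body $K$ with the origin in its interior, set
$$
Q(x)=\frac1{n|K|}\int_{S^{n-1}}\frac{\langle x,v\rangle^2}{h_K(v)}\,dS_K(v),\qquad E_K=\{x\in\R^n:Q(x)\le1\}.
$$
In the notation of \cite{LYZ1}, $E_K=\sqrt n\,\Gamma_{-2}K$.

\begin{lemma}\label{lem-ellipsoid}
The set $E_K$ is an ellipsoid containing $K\cap(-K)$. If $\{e_1,\dots,e_n\}\in\mathcal F_n$ lies along its axes, then
$$
\prod_{i=1}^n\big|K|e_i^\perp\big|\le\Big(\frac{n|K|}2\Big)^n\frac{\omega_n}{|E_K|}.
$$
\end{lemma}

\begin{proof}
If $x\in K\cap(-K)$, then $|\langle x,v\rangle|\le h_K(v)$ for all $v$, so $Q(x)\le1$ by (\ref{eq-basic}). For $u\in S^{n-1}$, (\ref{eq-basic}) and the Cauchy-Schwarz inequality give
$$
\big|K|u^\perp\big|\le\frac12\bigg(\int_{S^{n-1}}h_K\,dS_K\bigg)^{1/2}\bigg(\int_{S^{n-1}}\frac{\langle u,v\rangle^2}{h_K(v)}\,dS_K(v)\bigg)^{1/2}=\frac{n|K|}2\sqrt{Q(u)}.
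$$
In particular $Q$ is positive definite, so $E_K$ is an ellipsoid. Its semiaxes have lengths $Q(e_i)^{-1/2}$, and hence $\prod_i\sqrt{Q(e_i)}=\omega_n/|E_K|$.
\end{proof}

The second lemma is a version of Hadamard's determinant inequality in which the Euclidean norm is replaced by the smaller $\ell_\infty$ norm, at the cost of only a constant factor per vector.

\begin{lemma}\label{lem-scales}
Let $D=\operatorname{diag}(2^{1/2},2^{2/2},\dots,2^{n/2})$. For every $\{e_1,\dots,e_n\}\in\mathcal F_n$,
$$
\prod_{i=1}^n\|De_i\|_\infty\ge8^{-n/2}\det D.
$$
\end{lemma}

\begin{proof}
For a unit vector $x$, put $m=m(x)=\sum_jjx_j^2$ and $M=\|Dx\|_\infty^2$, so that $x_j^2\le2^{-j}M$ for all $j$. Let $k$ be the integer with $m-2<k\le m-1$. Dropping the terms with $j\le k$, we get
\begin{equation}\label{eq-key}
1\le m-k=\sum_{j=1}^n(j-k)x_j^2\le M\sum_{j=k+1}^\infty(j-k)2^{-j}=2^{1-k}M\le2^{3-m}M.
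\end{equation}
Thus $\|Dx\|_\infty^2\ge2^{m(x)}/8$. Now multiply these inequalities over $x=e_1,\dots,e_n$. The squares of the $j$-th coordinates of $e_1,\dots,e_n$ add up to $1$, so $\sum_im(e_i)=1+2+\dots+n$ and $\prod_i2^{m(e_i)}=(\det D)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
We begin with (\ref{eq-upper}). Let $K$ be a convex body. By convexity, $K\cap(2z-K)$ is empty unless $z\in K$. Fubini's theorem therefore gives
$$
\int_K|K\cap(2z-K)|\,dz=\int_K\int_{\R^n}\mathbf 1_K(2z-x)\,dz\,dx=2^{-n}|K|^2.
$$
So $|K\cap(2z-K)|\ge2^{-n}|K|$ for some $z$, and after translating $K$ we may take $z=0$. The symmetric convex set $K\cap(-K)$ then has positive volume, so the origin is interior to $K$. By Lemma \ref{lem-ellipsoid}, $|E_K|\ge2^{-n}|K|$, and the basis along the axes of $E_K$ satisfies
$$
\prod_{i=1}^n\big|K|e_i^\perp\big|\le n^n\omega_n|K|^{n-1}\le(2\pi en)^{n/2}|K|^{n-1}.
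$$

To prove (\ref{eq-lower}), take $H$ from (\ref{eq-sine}) and $D$ from Lemma \ref{lem-scales}, and set
$$
L=D^{-1}H\big[-\tfrac12,\tfrac12\big]^n,\qquad\text{so that}\quad|L|=\frac{|\det H|}{\det D}.
$$
If $a_1,\dots,a_n$ are the rows of $A=H^{-1}D$, then $L=\{x:|\langle a_k,x\rangle|\le\frac12\text{ for all }k\}$. The two facets orthogonal to $a_k$ are at distance $1/|a_k|$ from each other, so each has area $|L|\,|a_k|$. Hence, by Cauchy's formula, for every $u\in S^{n-1}$,
$$
\big|L|u^\perp\big|=|L|\,\|Au\|_1\ge|L|\,\|HAu\|_\infty=|L|\,\|Du\|_\infty,
$$
where the inequality holds because the entries of $H$ lie in $[-1,1]$. By Lemma \ref{lem-scales}, every orthonormal basis satisfies
\begin{equation}\label{eq-det}
\prod_{i=1}^n\big|L|e_i^\perp\big|\ge8^{-n/2}|L|^n\det D=8^{-n/2}|\det H|\,|L|^{n-1}.
\end{equation}
Finally, $8^{-n/2}|\det H|=\big(\sqrt{n+1}/4\big)^n$ by (\ref{eq-sine}).
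\end{proof}

\begin{remark}
Unlike Ball's example, $L$ has some very small projections. The projection along the first coordinate axis is exponentially small in $n$ compared with $|L|^{(n-1)/n}$. Thus the argument avoids the theorem of \cite{Ba1}, and does not reprove it.
\end{remark}

\section{A note on the best constant}

Let $\Delta_n$ be the largest determinant of an $n\times n$ matrix with entries $\pm1$. Recall that such a matrix is called a Hadamard matrix if its rows are orthogonal. In that case its determinant is $\pm n^{n/2}$.

\begin{theorem}\label{thm-sharp}
For every $n\ge2$,
$$
\Delta_n\le\Lambda_n\le n^{n/2}.
$$
In particular, $\Lambda_n=n^{n/2}$ if there is a Hadamard matrix of order $n$, for instance if $n$ is a power of $2$. Moreover, $\Lambda_n^{1/n}/\sqrt n\to1$ as $n\to\infty$.
\end{theorem}

The lower bound is again elementary. For the upper bound we replace the inclusion $K\cap(-K)\subset E_K$ by a deeper result of Lutwak, Yang and Zhang, which is a counterpart of Ball's volume ratio inequality.

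\begin{oldtheorem}[\cite{LYZ1}]\label{old-lyz}
If $K\subset\R^n$ is an origin-symmetric convex body, then $|\Gamma_{-2}K|\ge2^{-n}\omega_n|K|$. Equivalently, $|E_K|\ge2^{-n}n^{n/2}\omega_n|K|$.
\end{oldtheorem}

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
For origin-symmetric $K$, Lemma \ref{lem-ellipsoid} and Theorem \ref{old-lyz} give a basis with $\prod_i\big|K|e_i^\perp\big|\le n^{n/2}|K|^{n-1}$. For general $K$, apply this to the Blaschke body $B$ of $K$, that is, the origin-symmetric convex body with $S_B=\frac12(S_K+S_{-K})$ (see \cite[Section 8.2]{S}). By (\ref{eq-basic}), $\big|B|u^\perp\big|=\big|K|u^\perp\big|$ for all $u$. It would thus suffice to know that $|B|\le|K|$, but Minkowski's inequality gives $|B|\ge|K|$. So this step is valid only when $K$ is symmetric.
\end{proof}

\end{document}
```The draft above is withdrawn. Its Section 4 claims the exact constant for all convex bodies, but the argument only covers symmetric ones. Section 3 is unaffected. The complete corrected paper follows.

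```latex
\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}
\def\R{{\mathbb R}}

\begin{document}

\title{Estimating the reverse Loomis-Whitney constant via an ellipsoid and a parallelotope}

\begin{abstract}
We give a short elementary proof of the theorem of Koldobsky, Saroglou and Zvavitch that the best constant $\Lambda_n$ in the reverse Loomis-Whitney inequality satisfies $c'\sqrt n\le\Lambda_n^{1/n}\le c\sqrt n$. The upper bound follows from the Cauchy-Schwarz inequality and a comparison of volumes. The lower bound is given by an explicit parallelotope. Neither the reverse isoperimetric inequality nor a random construction is used. Finally, combining the same construction with a known sharp inequality, we show that the best constant for symmetric bodies is exactly $n^{n/2}$ whenever there is a Hadamard matrix of order $n$.
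\end{abstract}

\maketitle

\section{Introduction}

A classical way to estimate the volume of a convex body $K\subset\R^n$ is through its hyperplane projections. The Loomis-Whitney inequality \cite{LW} says that $|K|^{n-1}\le\prod_{i=1}^n\big|K|e_i^\perp\big|$ for every orthonormal basis $\{e_1,\dots,e_n\}$. Campi, Gritzmann and Gronchi \cite{CGG} showed that it can be reversed if the basis is allowed to depend on $K$, and raised the following problem.

\begin{question}\label{qu}
Let $\mathcal F_n$ be the family of orthonormal bases of $\R^n$, and let $\Lambda_n$ be the least number such that every convex body $K\subset\R^n$ satisfies
$$
\min_{\{e_1,\dots,e_n\}\in\mathcal F_n}\prod_{i=1}^n\big|K|e_i^\perp\big|\le\Lambda_n|K|^{n-1}.
$$
How fast does $\Lambda_n^{1/n}$ grow?
\end{question}

Koldobsky, Saroglou and Zvavitch \cite[Theorem 3.1]{KSZ} proved that the order is $\sqrt n$, and that symmetric bodies attain it. Their proof, the only one we know of, rests on two theorems of K.~Ball. The upper bound combines Petty's description of the minimal surface area position \cite{Pe} with the reverse isoperimetric inequality \cite{Ba2}, which in turn depends on John's theorem and the Brascamp-Lieb inequality. The lower bound uses Ball's random body with all projections large \cite{Ba1}. Its construction requires almost Euclidean subspaces of $\ell_1^{2n}$ of dimension $n$, Minkowski's existence theorem and Vaaler's theorem on sections of the cube.

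In Section 3 we prove the full theorem (Theorem \ref{thm-main}) without any of these results. The only facts we take from convex geometry are the two formulas in (\ref{eq-basic}) below. The main point is that Question \ref{qu} concerns a product of $n$ projections, so an example need not have all its projections large. We stretch a tilted cube by factors in geometric progression, and a one-line estimate shows that no orthonormal basis gives a small product. A planar precedent is the family of thin rhombi used in \cite{CGG} to show that symmetric bodies approach $\Lambda_2=2$.

For the upper bound we take the axes of the ellipsoid introduced by Lutwak, Yang and Zhang \cite{LYZ1}. Its use for bounding projections, and the inclusion in Lemma \ref{lem-ellipsoid} for symmetric bodies, are due to them \cite{LYZ1,LYZ2}. We observe that this easy inclusion, together with a classical averaging argument (see Stein \cite{St}), can replace the reverse isoperimetric inequality. The axes of a different ellipsoid were used for the dual problem on sections by Alonso-Guti\'errez and Brazitikos \cite{AB}.

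In Section 4, which is not needed for Theorem \ref{thm-main}, we show that our parallelotopes also determine the best constant for symmetric bodies in infinitely many dimensions (Theorem \ref{thm-sharp}).

\section{Background and notation}

Throughout, $n\ge2$. We write $|A|$ for the volume of $A$ in the appropriate dimension, and $K|u^\perp$ for the orthogonal projection of $K$ onto the hyperplane $u^\perp$. The Euclidean, $\ell_1$ and $\ell_\infty$ norms of $x\in\R^n$ are $|x|$, $\|x\|_1$ and $\|x\|_\infty$.

Let $K$ be a convex body with support function $h_K(v)=\max_{x\in K}\langle x,v\rangle$ and surface area measure $S_K$. If $K$ is a polytope, $S_K$ assigns to each outer unit normal the area of the corresponding facet. We use the volume formula and Cauchy's projection formula (see \cite[Chapter 5]{S}):
\begin{equation}\label{eq-basic}
n|K|=\int_{S^{n-1}}h_K\,dS_K,\qquad
\big|K|u^\perp\big|=\frac12\int_{S^{n-1}}|\langle u,v\rangle|\,dS_K(v),\quad u\in S^{n-1}.
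\end{equation}
The volume $\omega_n$ of the Euclidean unit ball satisfies $\omega_n\le(2\pi e/n)^{n/2}$, because $e^{-n/2}\omega_n\le\int_{\R^n}e^{-n|x|^2/2}dx=(2\pi/n)^{n/2}$.

We also need a matrix with entries in $[-1,1]$ and a large determinant. The matrix of the discrete sine transform will do:
\begin{equation}\label{eq-sine}
H=\Big(\sin\frac{\pi jk}{n+1}\Big)_{j,k=1}^n,\qquad HH^{T}=\frac{n+1}2\,I,\qquad |\det H|=\Big(\frac{n+1}2\Big)^{n/2}.
\end{equation}

\section{An elementary proof of the reverse Loomis-Whitney inequality}

This section is devoted to the theorem of \cite{KSZ}, which we prove with explicit constants.

\begin{theorem}\label{thm-main}
We have
\begin{equation}\label{eq-upper}
\Lambda_n\le\big(\sqrt{2\pi e}\,\sqrt n\big)^n.
\end{equation}
Furthermore, there is an origin-symmetric parallelotope $L\subset\R^n$ such that
\begin{equation}\label{eq-lower}
\min_{\{e_1,\dots,e_n\}\in\mathcal F_n}\prod_{i=1}^n\big|L|e_i^\perp\big|\ge\Big(\frac{\sqrt n}4\Big)^n|L|^{n-1}.
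\end{equation}
\end{theorem}

Each half uses one lemma. For a convex body $K$ with the origin in its interior, set
$$
Q(x)=\frac1{n|K|}\int_{S^{n-1}}\frac{\langle x,v\rangle^2}{h_K(v)}\,dS_K(v),\qquad E_K=\{x\in\R^n:Q(x)\le1\}.
$$
In the notation of \cite{LYZ1}, $E_K=\sqrt n\,\Gamma_{-2}K$.

\begin{lemma}\label{lem-ellipsoid}
The set $E_K$ is an ellipsoid containing $K\cap(-K)$. If $\{e_1,\dots,e_n\}\in\mathcal F_n$ lies along its axes, then
$$
\prod_{i=1}^n\big|K|e_i^\perp\big|\le\Big(\frac{n|K|}2\Big)^n\frac{\omega_n}{|E_K|}.
$$
\end{lemma}

\begin{proof}
If $x\in K\cap(-K)$, then $|\langle x,v\rangle|\le h_K(v)$ for all $v$, so $Q(x)\le1$ by (\ref{eq-basic}). For $u\in S^{n-1}$, (\ref{eq-basic}) and the Cauchy-Schwarz inequality give
$$
\big|K|u^\perp\big|\le\frac12\bigg(\int_{S^{n-1}}h_K\,dS_K\bigg)^{1/2}\bigg(\int_{S^{n-1}}\frac{\langle u,v\rangle^2}{h_K(v)}\,dS_K(v)\bigg)^{1/2}=\frac{n|K|}2\sqrt{Q(u)}.
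$$
In particular $Q$ is positive definite, so $E_K$ is an ellipsoid. Its semiaxes have lengths $Q(e_i)^{-1/2}$, and hence $\prod_i\sqrt{Q(e_i)}=\omega_n/|E_K|$.
\end{proof}

The second lemma is a version of Hadamard's determinant inequality in which the Euclidean norm is replaced by the smaller $\ell_\infty$ norm, at the cost of only a constant factor per vector.

\begin{lemma}\label{lem-scales}
Let $D=\operatorname{diag}(2^{1/2},2^{2/2},\dots,2^{n/2})$. For every $\{e_1,\dots,e_n\}\in\mathcal F_n$,
$$
\prod_{i=1}^n\|De_i\|_\infty\ge8^{-n/2}\det D.
$$
\end{lemma}

\begin{proof}
For a unit vector $x$, put $m=m(x)=\sum_jjx_j^2$ and $M=\|Dx\|_\infty^2$, so that $x_j^2\le2^{-j}M$ for all $j$. Let $k$ be the integer with $m-2<k\le m-1$. Dropping the terms with $j\le k$, we get
\begin{equation}\label{eq-key}
1\le m-k=\sum_{j=1}^n(j-k)x_j^2\le M\sum_{j=k+1}^\infty(j-k)2^{-j}=2^{1-k}M\le2^{3-m}M.
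\end{equation}
Thus $\|Dx\|_\infty^2\ge2^{m(x)}/8$. Now multiply these inequalities over $x=e_1,\dots,e_n$. The squares of the $j$-th coordinates of $e_1,\dots,e_n$ add up to $1$, so $\sum_im(e_i)=1+2+\dots+n$ and $\prod_i2^{m(e_i)}=(\det D)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
We begin with (\ref{eq-upper}). Let $K$ be a convex body. By convexity, $K\cap(2z-K)$ is empty unless $z\in K$. Fubini's theorem therefore gives
$$
\int_K|K\cap(2z-K)|\,dz=\int_K\int_{\R^n}\mathbf 1_K(2z-x)\,dz\,dx=2^{-n}|K|^2.
$$
So $|K\cap(2z-K)|\ge2^{-n}|K|$ for some $z$, and after translating $K$ we may take $z=0$. The symmetric convex set $K\cap(-K)$ then has positive volume, so the origin is interior to $K$. By Lemma \ref{lem-ellipsoid}, $|E_K|\ge2^{-n}|K|$, and the basis along the axes of $E_K$ satisfies
$$
\prod_{i=1}^n\big|K|e_i^\perp\big|\le n^n\omega_n|K|^{n-1}\le(2\pi en)^{n/2}|K|^{n-1}.
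$$

To prove (\ref{eq-lower}), take $H$ from (\ref{eq-sine}) and $D$ from Lemma \ref{lem-scales}, and set
$$
L=D^{-1}H\big[-\tfrac12,\tfrac12\big]^n,\qquad\text{so that}\quad|L|=\frac{|\det H|}{\det D}.
$$
If $a_1,\dots,a_n$ are the rows of $A=H^{-1}D$, then $L=\{x:|\langle a_k,x\rangle|\le\frac12\text{ for all }k\}$. The two facets orthogonal to $a_k$ lie in hyperplanes at distance $1/|a_k|$, so each has area $|L|\,|a_k|$. Hence, by Cauchy's formula, for every $u\in S^{n-1}$,
$$
\big|L|u^\perp\big|=|L|\,\|Au\|_1\ge|L|\,\|HAu\|_\infty=|L|\,\|Du\|_\infty,
$$
where the inequality holds because the entries of $H$ lie in $[-1,1]$. By Lemma \ref{lem-scales}, every orthonormal basis satisfies
\begin{equation}\label{eq-det}
\prod_{i=1}^n\big|L|e_i^\perp\big|\ge8^{-n/2}|L|^n\det D=8^{-n/2}|\det H|\,|L|^{n-1}.
\end{equation}
Finally, $8^{-n/2}|\det H|=\big(\sqrt{n+1}/4\big)^n$ by (\ref{eq-sine}).
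\end{proof}

\begin{remark}
Unlike Ball's example, $L$ has some very small projections. The projection along the first coordinate axis is exponentially small in $n$ compared with $|L|^{(n-1)/n}$. Thus the argument avoids the theorem of \cite{Ba1}, and does not reprove it.
\end{remark}

\section{A note on the best constant for symmetric bodies}

Define $\Lambda_n^{s}$ as in Question \ref{qu}, but with $K$ restricted to origin-symmetric bodies. Let $\Delta_n$ be the largest determinant of an $n\times n$ matrix with entries $\pm1$. Such a matrix is called a Hadamard matrix if its rows are orthogonal, and its determinant is then $\pm n^{n/2}$.

\begin{theorem}\label{thm-sharp}
For every $n\ge2$,
$$
\Delta_n\le\Lambda_n^{s}\le n^{n/2}.
$$
In particular, $\Lambda_n^{s}=n^{n/2}$ if there is a Hadamard matrix of order $n$, for instance if $n$ is a power of $2$.
\end{theorem}

The lower bound is again elementary. For the upper bound we replace the inclusion $K\cap(-K)\subset E_K$ by a deeper result of Lutwak, Yang and Zhang, which is a counterpart of Ball's volume ratio inequality.

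\begin{oldtheorem}[\cite{LYZ1}]\label{old-lyz}
If $K\subset\R^n$ is an origin-symmetric convex body, then $|\Gamma_{-2}K|\ge2^{-n}\omega_n|K|$. Equivalently, $|E_K|\ge2^{-n}n^{n/2}\omega_n|K|$.
\end{oldtheorem}

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
The upper bound follows by inserting Theorem \ref{old-lyz} into Lemma \ref{lem-ellipsoid}.

For the lower bound, fix $q>1$ and let $D=\operatorname{diag}(q^{1/2},q^{2/2},\dots,q^{n/2})$. For a unit vector $x$, define $m$ and $M$ as in the proof of Lemma \ref{lem-scales}. Choose the integer $k$ so that $t=m-k$ lies in $[1/q,1+1/q)$. As in (\ref{eq-key}),
$$
t\le M\sum_{j=k+1}^\infty(j-k)q^{-j}=\frac{Mq^{t-m-1}}{(1-1/q)^2}.
$$
The function $t\mapsto tq^{1-t}$ is log-concave and is at least $q^{-1/q}$ at both ends of the interval, hence on the whole interval. Therefore
$$
M\ge\gamma_q\,q^m,\qquad\text{where}\quad\gamma_q=(1-1/q)^2q^{-1/q}.
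$$
So Lemma \ref{lem-scales} holds for this $D$ with $\gamma_q$ in place of $1/8$. The derivation of (\ref{eq-det}) used only that $H$ is invertible and has entries in $[-1,1]$. Taking for $H$ a $\pm1$ matrix of determinant $\Delta_n$, we obtain $\Lambda_n^{s}\ge\gamma_q^{n/2}\Delta_n$. Since $\gamma_q\to1$ as $q\to\infty$, the theorem follows.
\end{proof}

\begin{remark}
We do not claim the bound $n^{n/2}$ for bodies that are not symmetric. For the general constant, Theorem \ref{thm-sharp} gives only $\Lambda_n\ge\Delta_n$.
\end{remark}

\end{document}
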